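\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\vi}{\varphi}
\newcommand{\sD}{\ast D}
\newcommand{\setmin}{\smallsetminus}
\newcommand{\Crd}{C^{rd}}
\newcommand{\Hrd}{H^{rd}}
\newcommand{\Hdr}{H_{dR}}
\newcommand{\DR}{\mathrm{DR}(L)}
\newcommand{\Lv}{\mathcal L^\vee}
\newcommand{\cS}{\mathcal S}
\newcommand{\be}{\mathbf e}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf Periods for good rank 1 connections}
\smallskip
\centerline{\Large\bf by way of Hankel's integral}

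\bigskip

\begin{quote}
{\bf Abstract:} We give a short proof of Hien's theorem that de Rham
cohomology and rapid decay homology of a good irregular singular line
bundle on a projective surface are dual under the period pairing. Near
each point, a torus action reduces both sides to one variable, where
the period matrix is a Vandermonde matrix up to Gamma factors. The
proof works on compact complex manifolds of any dimension.
\end{quote}

\section{Introduction}

Let $X$ be a compact complex manifold of dimension $n$, let $D\subset
X$ be a divisor with normal crossings and put $U:=X\setmin D$. Consider
a line bundle $L$ on $X$ with an integrable meromorphic connection
$$
\nabla: L(\sD)\to L\otimes\Omega^1_X(\sD).
$$
We write $\Hdr^\ast(U;L,\nabla)$ for the hypercohomology of the complex
$\DR:=(L\otimes\Omega^\bullet_X(\sD),\nabla)$. For projective $X$, this
is the algebraic de Rham cohomology, by GAGA.

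When $\nabla$ is regular singular, integration identifies these groups
with the duals of the singular homology groups of $U$ with local
coefficients (\cite{groth}, \cite{deligne}). An irregular connection
calls for more cycles, namely those which run into $D$ in directions
where the integrand decays rapidly. The resulting {\em rapid decay
homology} was introduced by S.~Bloch and H.~Esnault \cite{b-e} on curves
and by M.~Hien \cite{hien05} for line bundles on surfaces. Hien works
under the following hypothesis. In it, $e^\alpha$ stands for the trivial
bundle with the connection $d+d\alpha$.

\begin{definition}\label{def:good}
The connection is {\bf good with respect to} $D$ if at each point of
$D$, in coordinates with $D=\{x_1\cdots x_k=0\}$, it is formally
isomorphic to $e^\alpha\otimes R$. Here $R$ is regular singular and
$\alpha=x_1^{-m_1}\cdots x_k^{-m_k}u(x)$, with integers $m_\nu\ge0$ and
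a holomorphic unit $u$.
\end{definition}

\begin{theorem}\label{thm:main}
If $(L,\nabla)$ is good with respect to $D$, then for every $p$ the
period pairing
$$
\Hdr^p(U;L,\nabla)\times\Hrd_p(X;L^\vee,\nabla^\vee)\longrightarrow\C
$$
is a perfect pairing of finite-dimensional vector spaces.
\end{theorem}

The main theorem of \cite{hien05} is the case of a projective surface.
We know of two earlier proofs. The original one compares meromorphic
forms with essentially singular ones. It builds auxiliary pairings for
the strata of $D$, counts dimensions with the help of Fredholm theory,
and obtains non-degeneracy from growth estimates. The second one
(\cite{hien07}, \cite{hien09}, see also \cite{fsy}) takes place on the
real oriented blow-up of $X$ and extends to any rank and dimension. Even
for line bundles, it needs Dolbeault and Poincar\'e lemmas with moderate
growth and with rapid decay, a resolution by distributions, and
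Poincar\'e--Verdier duality. Closely related comparison theorems for
exponential twists are proved in \cite{sabbah96}, \cite{h-r} and
\cite{f-j}.

The proof given here is special to rank one and uses none of these
tools. It stays on $X$ and follows the pattern of de Rham's theorem:
integration is a morphism of complexes of sheaves, and on the cohomology
of each stalk we write down its matrix. Apart from textbook facts on
singular homology and sheaf cohomology, the only input is Hankel's
formula for $1/\Gamma$.

Several ingredients are known. Comparing stalks by means of Laurent
series is the method of Atiyah and Hodge \cite{a-h} and of \cite{groth}.
The reduction of a de Rham complex to functions of a single monomial
occurs in the study of nearby cycles (\cite{steenbrink},
\cite{sabbah10}). The computation in one variable is an explicit case of
Malgrange's index theorem \cite{malgrange}. Subdivision and Stokes'
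formula are used as in \cite{b-e}, where Hankel's contour is also given
as an example. Rapid decay homology is expressed as relative homology in
\cite{hien05}, \cite{h-r}, \cite{e-t} and \cite{matsubara}, an idea
going back to F.~Pham. The simplification comes from two steps: we reach
the relative homology by taking straight cones, and an explicit local
period matrix replaces the duality theory.

\subsection{An example: Hankel's integral}\label{sec:hankel}

Let $q\ge1$ be an integer and $s\in\C$ with $\Re s\ge0$. For $0\le j<q$,
let $\gamma_j$ be a path in the $z$-plane which leaves $0$ along the ray
$\arg z=(2j-1)\pi/q$, follows a circle around $0$ up to
$\arg z=(2j+1)\pi/q$, and returns radially to $0$. These values of
$\arg z$ fix a branch of $z^s$. Hankel's formula \cite[12.22]{w-w}
states that
$$
\int_{-\infty}^{(0+)}e^w w^{-b}\,dw=\frac{2\pi i}{\Gamma(b)}
\qquad(b\in\C),
$$
where $\arg w$ runs from $-\pi$ to $\pi$. Substituting
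$z=e^{2\pi ij/q}w^{-1/q}$, we get
\begin{equation}\label{eq:hankel}
\Pi_{jr}:=\int_{\gamma_j}z^{s+r}\exp(z^{-q})\,\frac{dz}{z}
=\frac{2\pi i}{q\,\Gamma\big(1+\frac{s+r}{q}\big)}
\Big(e^{2\pi i(s+r)/q}\Big)^{j},\qquad 0\le j,r<q .
\end{equation}
The first factor is non-zero and independent of $j$, and the $q$ numbers
$e^{2\pi i(s+r)/q}$ are distinct. By Vandermonde's determinant, {\em the
matrix $(\Pi_{jr})$ is invertible.}

\medskip
Section 2 sets up the pairing, and section 3 reduces the theorem to a
local statement. In section 4 we reduce that statement to the example.

\section{Rapid decay chains and the period pairing}

\subsection{Rapid decay homology}

Let $\Lv$ be the local system on $U$ of horizontal sections of the dual
connection, and let $V\subset X$ be open. Simplices are taken to be
smooth up to the boundary; piecewise smooth ones would serve equally
well throughout. (The definition in \cite{hien05} says ``continuous'',
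but the integrals and the Stokes formula there presuppose smoothness,
which is made explicit in \cite[2.3]{hien07}.)

Let $c:\Delta^p\to V$ be a simplex such that $c^{-1}(D)$ is a possibly
empty union of proper faces. Then $\Delta_c:=\Delta^p\setmin c^{-1}(D)$
is convex and dense. In particular, a section $\ve$ of $c^{-1}\Lv$ on
$\Delta_c$ amounts to an element of the stalk at the barycentre.

\begin{definition}
We call $c\otimes\ve$ a {\bf rapid decay simplex} if, on $\Delta_c$ near
each point of $c^{-1}(D)$, there are estimates
\begin{equation}\label{eq:rd}
|\langle\ve,\be\rangle|\le C_N\,|x_1\cdots x_k|^N\qquad\text{for all }N,
\end{equation}
where $\be$ is a local frame of $L(\sD)$ and $x_1\cdots x_k$ is a local
equation of $D$. Let $\Crd_p(V)$ be the direct sum, over all $c$, of the
spaces of such $\ve$. The boundary map is the alternating sum of the
restrictions to the faces, a face mapped into $D$ being counted as zero.
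The homology $\Hrd_\ast(V)=\Hrd_\ast(V;L^\vee,\nabla^\vee)$ of this
complex is the {\bf rapid decay homology}.
\end{definition}

This is the complex of \cite{hien05}, where the simplices in $D$ are
first admitted and then divided out. For $V\subset U$ it computes the
ordinary homology $H_\ast(V;\Lv)$.

Under an affine map from a simplex to a convex polytope, the preimage of
a face is a face or empty. Hence the two standard constructions of
singular homology, which consist of affine pull-backs, apply to rapid
decay chains.

\begin{itemize}
\item[(S)] {\em Subdivision.} Let $C'\subset\Crd_\ast(V)$ be spanned by
a family of rapid decay simplices which is stable under affine
pull-back. If every chain lies in $C'$ after sufficiently many
barycentric subdivisions, then $\Crd_\ast(V)/C'$ is acyclic. Indeed, on
this quotient subdivision is homotopic to the identity, and each element
is killed by a power of it.
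\item[(P)] {\em Prisms.} Let $F:[0,1]\times\Delta^p\to V$ be smooth,
with $F^{-1}(D)$ a union of faces, and let a section of $F^{-1}\Lv$ on
the complement satisfy \eqref{eq:rd}. Then the standard triangulation of
the prism is a rapid decay chain, and the usual formula for its boundary
holds.
\end{itemize}

\subsection{The pairing}

Let $c\otimes\ve$ be a rapid decay simplex in $V$ and $\omega$ a section
of $\DR$ over $V$. By \eqref{eq:rd}, the smooth form
$c^\ast\langle\ve,\omega\rangle$ on $\Delta_c$ extends continuously by
zero to $\Delta^p$. So does its exterior derivative, which is
$c^\ast\langle\ve,\nabla\omega\rangle$. Applying Stokes' formula on
shrunken copies of $\Delta^p$ and passing to the limit gives
$$
\int_c\langle\ve,\nabla\omega\rangle
=\int_{\partial c}\langle\ve,\omega\rangle
$$
for $\omega$ of degree $p-1$, with no contribution from faces mapped
into $D$. Integration is therefore a morphism from $\DR$ to the complex
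of presheaves
$$
S^\bullet(V):=\operatorname{Hom}(\Crd_\bullet(V),\C).
$$
Let $\cS^\bullet$ be the associated complex of sheaves.

\begin{proposition}\label{prop:cochains}
The natural map $\Hrd_p(X)^\vee=H^p(S^\bullet(X))\to\mathbb
H^p(X,\cS^\bullet)$ is bijective.
\end{proposition}

\begin{proof}
We argue as for ordinary cochains and use the following fact
\cite[II, Th\'eor\`eme 3.9.1]{godement}: if compatible families of
sections of a presheaf on a paracompact space can always be glued,
uniquely or not, then every global section of the associated sheaf comes
from the presheaf.

A cochain can be prescribed simplex by simplex. So $S^p$ has this gluing
property, and both maps $S^p(X)\to S^p(V)\to\cS^p(V)$ are onto for every
open $V$. Thus $\cS^p$ is flabby, and $\cS^\bullet(X)$ computes the
hypercohomology. The kernel of $S^\bullet(X)\to\cS^\bullet(X)$ is the
filtered union, over all open coverings $\mathcal U$ of $X$, of the
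duals of $\Crd_\ast(X)/\sum_{V\in\mathcal U}\Crd_\ast(V)$. It is acyclic
by (S).
\end{proof}

The {\bf period pairing} is given by the resulting map
\begin{equation}\label{eq:period}
\Hdr^p(U;L,\nabla)=\mathbb H^p(X,\DR)\longrightarrow
\mathbb H^p(X,\cS^\bullet)=\Hrd_p(X)^\vee .
\end{equation}
By construction, it pairs a global closed form $\omega$ and a cycle
$\sum c\otimes\ve$ to $\sum\int_c\langle\ve,\omega\rangle$. Hence it is
the pairing of \cite{hien05}, where $D$ is assumed to be so large that
global forms compute the de Rham cohomology.

\section{Localization}

\begin{definition}\label{def:locperf}
The connection is {\bf locally perfect} at $x\in X$ if for each $p$
there is a space $B^p$ of closed sections of $L\otimes\Omega^p_X(\sD)$
on a neighbourhood of $x$ such that
\begin{enumerate}
\item[i)] $B^p$ maps onto $H^p(\DR_x)$, and
\item[ii)] integration $B^p\to\Hrd_p(V)^\vee$ is bijective for all $V$
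in a basis of neighbourhoods of $x$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:local}
If $(L,\nabla)$ is locally perfect at every point of $X$, then the
period pairing is a perfect pairing of finite-dimensional spaces.
\end{lemma}

\begin{proof}
Consider the maps
$$
B^p\to H^p(\DR_x)\to H^p(\cS^\bullet_x)=\varinjlim_{V\ni x}\Hrd_p(V)^\vee .
$$
The first is onto and the composite is bijective, so the second is
bijective. Hence $\DR\to\cS^\bullet$ is a quasi-isomorphism, and
\eqref{eq:period} is an isomorphism.

Each term of $\DR$ is the union of an increasing sequence of coherent
sheaves. On the compact manifold $X$, cohomology commutes with such
unions, and coherent cohomology is finite-dimensional (Cartan--Serre).
So $\Hdr^p(U;L,\nabla)$ has at most countable dimension. Since the dual
of an infinite-dimensional space has uncountable dimension, $\Hrd_p(X)$
is finite-dimensional.
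\end{proof}

\section{Local perfectness}

Fix a point of $X$ and coordinates $x_1,\dots,x_n$ centred at it, with
$D=\{x_1\cdots x_k=0\}$. At a point of $U$ we have $k=0$. From now on
the connection is assumed to be good.

\subsection{The local model}

\begin{lemma}\label{lem:model}
The coordinates and a frame $\be$ of $L(\sD)$ can be chosen such that
$\nabla\be=\be\otimes d\log\Phi$, with $\Phi$ of one of the following
two types.
\begin{enumerate}
\item[\rm(R)] $\Phi=y_1^{\kappa_1}\cdots y_l^{\kappa_l}$, where $l=k$
and $y_\nu=x_\nu$.
\item[\rm(I)] $\Phi=y_1^{\kappa_1}\cdots y_l^{\kappa_l}\,z^s\exp(z^{-q})$,
where $l=k-1$, $q\ge1$ is an integer, and $z,y_1,\dots,y_l$ is a basis
of the group of Laurent monomials in $x_1,\dots,x_k$, with $z=x^\mu$ for
some $\mu\in\Z_{\ge0}^k$.
\end{enumerate}
Moreover, we can arrange that $0\le\Re\kappa_\nu<1$ and $\Re s\ge0$.
\end{lemma}

\begin{proof}
A formal isomorphism of rank one connections is multiplication by a unit
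$g$ of $\C[[x]][(x_1\cdots x_k)^{-1}]$. Such a unit is a monomial times
an invertible power series, so $dg/g$ has logarithmic poles. As $R$ is
regular singular, it follows that the connection form of $L$ is
$d\alpha$ plus a closed form with logarithmic poles. The latter has
constant residues $\lambda_\nu$, and so it equals
$\sum_{\nu\le k}\lambda_\nu\,dx_\nu/x_\nu+dh$ with $h$ holomorphic.
Multiplying the frame by $\exp(-h)$ removes $dh$. If $m=0$, we can
remove $d\alpha$ in the same way and obtain (R). This also covers $k=0$.

If $m\neq0$, say $m_1>0$, we begin by replacing $x_1$ with
$x_1u^{-1/m_1}$. Then $\alpha=x^{-m}$, and we obtain
$\Phi=x^\lambda\exp(x^{-m})$. Write $m=q\mu$ with
$q=\gcd(m_1,\dots,m_k)$ and complete $\mu$ to a basis of $\Z^k$. This
gives (I). Finally, multiplying the frame by a Laurent monomial shifts
$s$ and the $\kappa_\nu$ by arbitrary integers.
\end{proof}

In this frame $\nabla=d+d\log\Phi\wedge{}$, and for a section $\ve$ of
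$\Lv$ the function $\langle\ve,\be\rangle$ is a constant multiple of a
branch of $\Phi$. We put $|\mu|:=\sum\mu_\nu\ge1$.

Let $V=\{\max|x_\nu|<\delta\}$ be any polydisc in the chart with
$\delta<1$, and let $V^\ast:=V\setmin D$. For a rapid decay simplex in
$V$, the estimates \eqref{eq:rd} hold on all of $\Delta_c$, by
compactness. As {\bf polar coordinates} on $V^\ast$ we use the angles
$\vi_\nu=\arg y_\nu$ and, in case (I), $\theta=\arg z$, together with
$|x_1|,\dots,|x_k|$ and $x_{k+1},\dots,x_n$. They identify $V^\ast$ with
the product of $(S^1)^k$ and a contractible space.

\subsection{Local rd-homology}

\begin{proposition}\label{prop:hom}
If $\kappa\ne0$, then $\Hrd_\ast(V)=0$. If $\kappa=0$, then
$$
\dim\Hrd_p(V)=\binom{l}{p}\ \text{ in case {\rm(R)}},\qquad
\dim\Hrd_p(V)=q\binom{l}{p-1}\ \text{ in case {\rm(I)}}.
$$
\end{proposition}

We need to know that rapid decay is always due to the exponential
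factor. This is clear for real $s$. In general $|z^s|$ depends on
$\arg z$, and we have to exclude simplices which spiral into $D$.

\begin{lemma}\label{lem:wind}
Let $\Phi=z^s\exp(z^{-q})$ and let $c\otimes\ve\ne0$ be a rapid decay
simplex in $V$. Then $\Re z^{-q}$, as a function on $\Delta_c$, tends to
$-\infty$ at $c^{-1}(D)$.
\end{lemma}

\begin{proof}
Choose a continuous branch of $\theta$ on $\Delta_c$. We have
$|\Phi|=|z|^{\Re s}\exp(\Re z^{-q}-\theta\Im s)$ and
$|z|\ge|x_1\cdots x_k|^{|\mu|}$. So \eqref{eq:rd} with
$N\ge1+|\mu|\Re s$ gives
\begin{equation}\label{eq:wind}
\Re z^{-q}\le\theta\Im s+\log|x_1\cdots x_k|+C ,
\end{equation}
and it suffices to show that $\theta$ is bounded. At a point where
$\theta=2\pi j$ with an integer $j\neq0$, \eqref{eq:wind} gives
$|z|^{-1}\le|z|^{-q}\le C'|j|$. A path in the $z$-plane which starts
there and makes a full turn around $0$ has length at least
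$|z|\ge1/(C'|j|)$. Suppose $\theta$ were unbounded, and consider the
segments in $\Delta_c$ issuing from a fixed point. Adding up the
successive turns, we see from $\sum1/j=\infty$ that their images in the
$z$-plane would have unbounded length. This is impossible, since
$z\circ c$ is Lipschitz.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hom}]
Suppose $\kappa_\nu\ne0$. Add $2\pi t$ to $\vi_\nu$, for $0\le t\le1$,
and keep the other polar coordinates fixed. This is a loop of diagonal
unitary maps of $V$. It preserves $|x_1\cdots x_k|$ and multiplies
$\Phi$ by $e^{2\pi it\kappa_\nu}$. By (P), the identity of
$\Crd_\ast(V)$ is homotopic to multiplication by
$e^{2\pi i\kappa_\nu}\neq1$. Hence $\Hrd_\ast(V)=0$.

Now let $\kappa=0$. In case (R) we have $\Phi=1$. No non-zero rapid
decay simplex meets $D$, and so $\Hrd_\ast(V)=H_\ast((S^1)^l;\C)$.

In case (I), put $W:=\{x\in V^\ast\mid\Re z^{-q}<0\}$, and let
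$A\subset\Crd_\ast(V)$ be the subcomplex spanned by the rapid decay
simplices with $c(\Delta_c)\subset W$. We claim that $A$ is acyclic.
On a non-zero simplex of this kind, $\Re z^{-q}\le-\beta$ for some
$\beta>0$, by Lemma \ref{lem:wind} and compactness. Since
$z(tx)=t^{|\mu|}z(x)$, for $x\in c(\Delta_c)$ and $0<t\le1$ we have
$tx\in W$ and
$$
|\Phi(tx)|\le e^{-\beta(1/t-1)}\,|\Phi(x)|
\le C'_N\,\big(t^k|x_1\cdots x_k|\big)^N\qquad\text{for all }N .
$$
Thus (P) applies to the cone $F(t,v):=t\,c(v)$, for which $F^{-1}(D)$ is
the union of $\{0\}\times\Delta^p$ and $[0,1]\times c^{-1}(D)$. The
resulting chain lies in $A$, and its end $t=0$ lies in $D$ and counts as
zero. So the cones form a contracting homotopy of $A$.

By Lemma \ref{lem:wind} again, every non-zero rapid decay simplex maps a
neighbourhood of $c^{-1}(D)$ into $W\cup D$. Hence (S) applies to
$C':=\Crd_\ast(V^\ast)+A$. As $A$ is acyclic and
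$C'/A=\Crd_\ast(V^\ast)/\Crd_\ast(W)$, we obtain
$$
\Hrd_\ast(V)\cong H_\ast(V^\ast,W;\Lv).
$$
Up to a contractible factor, $(V^\ast,W)$ is the product of
$(S^1,\{\cos q\theta<0\})$ and $(S^1)^l$, and $\Lv$ comes from the first
factor. That factor is a circle relative to $q$ disjoint arcs. By
excision, its homology with coefficients in a rank one local system is
$\C^q$ in degree $1$ and zero otherwise. The K\"unneth formula finishes
the proof.
\end{proof}

\noindent{\bf Remark.} The rotation argument also applies to the
relative groups of \cite[4.1]{hien05}. The dimension formula stated for
them, which does not involve $R$, therefore needs the hypothesis
$\kappa=0$.

\subsection{Local de Rham cohomology}

For $J\subset\{1,\dots,l\}$ put
$\eta_J:=\bigwedge_{\nu\in J}dy_\nu/y_\nu$. If $\kappa\ne0$, let
$B^p:=0$. If $\kappa=0$, let $B^p$ be the span of the $\nabla$-closed
forms
$$
\begin{array}{lll}
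\eta_J, & |J|=p, & \text{in case (R)},\\[0.15cm]
\omega_{r,J}:=z^r\,\dfrac{dz}{z}\wedge\eta_J,\quad
& |J|=p-1,\ \ 0\le r<q,\quad & \text{in case (I)}.
\end{array}
$$

\begin{proposition}\label{prop:dR}
The space $B^p$ maps onto the $p$-th cohomology of the stalk $K:=\DR_0$.
\end{proposition}

\begin{proof}
{\em Step 1: Reduction to one variable.} Let $y_{l+1},y_{l+2},\dots$
denote $x_{k+1},\dots,x_n$, and put $\kappa_\nu:=0$ for $\nu>l$. The
$y_\nu$, together with $z$ in case (I), are coordinates on
$(\C^\times)^n$. The vector field $\xi_\nu:=y_\nu\,\partial/\partial
y_\nu$ is an integral linear combination of the $x_j\,\partial/\partial
x_j$. So the contraction $\iota_\nu$ with $\xi_\nu$ acts on $K$, and by
Cartan's formula
$$
N_\nu:=\nabla\iota_\nu+\iota_\nu\nabla
=\operatorname{Lie}_{\xi_\nu}+\kappa_\nu .
$$
This operator commutes with $\nabla$ and induces zero on cohomology.
Each monomial form $x^a\,dx_I$ is an eigenvector of it, with eigenvalue
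in $\kappa_\nu+\Z$. Sorting the terms of a Laurent series by the first
$N_\nu$ which does not kill them, we obtain a finite direct sum of
complexes
$$
K=K_0\oplus K_1\oplus K_2\oplus\cdots,\qquad
K_0:=\bigcap\nolimits_\nu\ker N_\nu .
$$
The non-zero elements of $\kappa_\nu+\Z$ are bounded away from $0$, so
termwise division by them preserves convergence. Hence $N_\nu$ is
bijective on $K_\nu$ for $\nu\ge1$. These summands are therefore
acyclic, and $H^\ast(K)=H^\ast(K_0)$.

If $\kappa\ne0$, then $K_0=0$. Let $\kappa=0$. A monomial form, written
as $x^b\bigwedge_{j\in I}dx_j/x_j$, lies in $K_0$ exactly if $x^b=1$ in
case (R), or $x^b\in z^\Z$ in case (I). This forces
$I\subset\{1,\dots,k\}$, because there are no poles along $x_j=0$ for
$j>k$. So $K_0=\bigoplus_J\C\,\eta_J$ in case (R), and we are done. In
case (I), with $M:=\C\{z\}[z^{-1}]$, we find
$$
K_0=\bigoplus_J\Big(M\xrightarrow{\ P\ }M\,\frac{dz}{z}\Big)\wedge\eta_J,
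\qquad P(z^j)=(j+s)\,z^j-q\,z^{j-q}.
$$

{\em Step 2: One variable.} The operator $P$ lowers the order of a
non-zero series by exactly $q$, so it is injective. It remains to see
that $1,z,\dots,z^{q-1}$ span $M/PM$. Let $f=\sum f_jz^j\in M$, with
$|f_j|\le C\rho^j$ for $j\ge0$. Define $g:=\sum_{j\ge q}g_jz^j$ by
$$
g_j:=\sum_{a\ge0}\frac{q^a\,f_{j+aq}}{(j+s)(j+q+s)\cdots(j+aq+s)} .
$$
Since $j\ge q$ and $\Re s\ge0$, the denominator has modulus at least
$q^a\,a!$. Thus $|g_j|\le C\exp(\rho^q)\,\rho^j$, and $g\in M$. By
construction $(j+s)g_j-q\,g_{j+q}=f_j$ for $j\ge q$. So $f-Pg$ is a
Laurent polynomial of degree less than $q$. Its negative powers are
removed one at a time by the relations $q\,z^j\equiv(j+q+s)\,z^{j+q}$
modulo $PM$.
\end{proof}

\subsection{Non-degeneracy}

\begin{proposition}\label{prop:periods}
Integration $B^p\to\Hrd_p(V)^\vee$ is bijective.
\end{proposition}

\begin{proof}
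By Proposition \ref{prop:hom}, both spaces have the same dimension. So
we may assume $\kappa=0$, and it suffices to find cycles on which the
given basis of $B^p$ has an invertible period matrix. We use the points
with
$$
|x_1|=\dots=|x_k|=t,\qquad x_{k+1}=\dots=x_n=0\qquad(0\le t<\delta).
$$
They depend smoothly on $t$ and the angles, up to and including $t=0$.
Given $J$, let $\vi_\nu$ run through $[0,2\pi]$ for $\nu\in J$, and put
$\vi_\nu=0$ for $\nu\notin J$.

In case (R) we fix $t>0$. This gives tori $T_J$ with
$\int_{T_J}\eta_{J'}=(2\pi i)^p\,\delta_{JJ'}$.

In case (I) we let $(t,\theta)$ run through three straight segments, so
that $z=t^{|\mu|}e^{i\theta}$ describes the path $\gamma_j$ of section
\ref{sec:hankel}. We give the three resulting cubes their standard
triangulations and the branch of $\Phi$ determined by $\theta$. They
meet $D$ only at $t=0$, on the two radial segments. On these segments
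$|\Phi|=O(\exp(-t^{-q|\mu|}))$ and $|x_1\cdots x_k|=t^k$, so
\eqref{eq:rd} holds. The faces $t=0$ count as zero, and all other faces
cancel in pairs. We have thus constructed a rapid decay cycle
$\sigma_{j,J}$. On it, $dy_\nu/y_\nu$ equals $i\,d\vi_\nu$ up to a
multiple of $dt$, and $dz\wedge dt=0$. Therefore
$$
\int_{\sigma_{j,J}}\Phi\,\omega_{r,J'}
=(2\pi i)^{p-1}\,\delta_{JJ'}\,\Pi_{jr},
$$
and this matrix is invertible by \eqref{eq:hankel}.
\end{proof}

Propositions \ref{prop:dR} and \ref{prop:periods} show that a good
connection is locally perfect at every point of $X$. By Lemma
\ref{lem:local}, this proves Theorem \ref{thm:main}. \qed

\end{document}
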